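\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\title{\bf Globally rigid graphs are reconstructible from uncalibrated edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garamv\"olgyi, Gortler and Jord\'an proved that for $d\geq 2$, a graph on at least $d+2$ vertices that is globally rigid in $\RR^d$ is determined by the unlabeled edge lengths of a generic realization. We show that it is enough to know each length up to algebraic dependence. Suppose that the edges of a second generic framework, of any graph and in any dimension, can be matched with those of the first so that corresponding lengths are algebraically dependent. Then the matching comes from a graph isomorphism and the two frameworks are similar. Thus the graph and its shape can be recovered even if every length has been distorted by its own unknown algebraic function.

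The key step applies to all graphs: in dimension at least two, a coordinatewise holomorphic equivalence between measurement varieties is affine on every edge that lies in a circuit of the rigidity matroid. We also show that $K_{m,n}$ is fully reconstructible in $\CC^d$ whenever $d\geq 3$ and $m,n\geq d+2$.
\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\RR^d$ or $\CC^d$ consists of a graph $G$ and a point $p(v)$ of the space for each vertex $v$. It is \emph{generic} if its coordinates are algebraically independent over $\QQ$. The graph is \emph{globally rigid in $\RR^d$} if the edge lengths of a generic framework, together with the knowledge of which edge has which length, determine the framework up to congruence.

Unlabeled reconstruction asks what can be recovered from the list of lengths alone. Boutin and Kemper \cite{BK1} settled the case of complete graphs, and later allowed an unknown common scale \cite{BK2}. Gortler, Theran and Thurston \cite{GTT} showed that for $d\geq 2$ a generic globally rigid framework on $n\geq d+2$ vertices is determined by its unlabeled lengths among all $d$-dimensional frameworks on $n$ vertices. A graph $G$ is \emph{fully reconstructible in $\CC^d$} if every length-preserving edge bijection from a generic realization of $G$ to a generic framework in $\CC^d$ without isolated vertices is induced by a graph isomorphism. Extending a planar result of \cite{GJ}, Garamv\"olgyi, Gortler and Jord\'an \cite[Theorem 3.6]{GGJ} proved that for $d\geq2$ all globally rigid graphs on at least $d+2$ vertices have this property.

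These results use the exact values of the lengths. At the other extreme, one may retain only the information of which sets of lengths are algebraically dependent, that is, the rigidity matroid. This determines graphs of sufficiently high connectivity \cite{G2}, but it does not suffice for globally rigid graphs. For example, every permutation of the edges of $K_{d+2}$ preserves the matroid.

We show that the following small amount of numerical information is enough. Call two complex numbers \emph{interalgebraic} if each is algebraic over the field generated by the other. Our main result (Theorem \ref{thm:main}) states that for $d\geq 2$,
\begin{quote}\em
if $G$ is globally rigid in $\RR^d$ on $n\geq d+2$ vertices, and an edge bijection between generic frameworks $(G,p)$ in $\CC^d$ and $(H,q)$ in $\CC^{d'}$ matches edges of interalgebraic lengths, then it is induced by a graph isomorphism, $d'=d$, and $q$ is similar to $p$.
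\end{quote}
Here $H$ has no isolated vertices. So a length $\ell$ may be reported as $\ell^{-2}$ on one edge, as $3\ell+1$ on another, and as an unknown algebraic function of $\ell$ on a third. Either the reported numbers are not the lengths of any generic framework, or they describe the original one up to scale. Genericity of $q$ can be dropped when $d'\leq d$ and $H$ has at most $n$ vertices. Hence the theorem contains the reconstruction theorems of both \cite{GGJ} and \cite{GTT}; our proof uses neither. The hypothesis on $G$ cannot be weakened (Section \ref{sec:sharp}). We also obtain a version for continuous monotone distortions (Corollary \ref{cor:monotone}). Unknown monotone distortions are the subject of ordinal embedding, where uniqueness is typically proved as the points fill out a region; see \cite{AC}.

The proof rests on a result about arbitrary graphs. The \emph{measurement variety} $M_{d,G}$ is the Zariski closure of the set of squared edge length vectors of realizations of $G$ in $\CC^d$. We prove (Theorem \ref{thm:affine}) that for $d\geq2$,
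\begin{quote}\em
if a map that acts on each coordinate separately identifies an open piece of $M_{d,G}$ holomorphically with an open piece of $M_{d',H}$, then it is affine on every edge that lies in a circuit of the rigidity matroid.
\end{quote}
This also gives results beyond global rigidity. Bernstein and Gortler \cite{BG} showed, with the help of a computer, that $K_{5,5}$ is fully reconstructible in $\CC^3$. We give a short proof for all $K_{m,n}$ with $m,n\geq d+2$ and all $d\geq 3$, which again allows distorted lengths (Theorem \ref{thm:bipartite}).

Several of our tools come from earlier work. Viewing stresses as normal vectors of $M_{d,G}$, and studying the sets along which they stay normal, goes back to \cite{connelly,GHT}. The plan of recovering the one-dimensional measurement variety and then applying Whitney's theorem is that of \cite{GTT}. The way stresses of different generic frameworks can differ is studied in \cite{G1}. We also use Abel's method for functional equations, familiar from web geometry \cite{PP}.

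Section \ref{sec:prelims} fixes notation and collects known results. Section \ref{sec:cal} treats coordinatewise maps for arbitrary graphs, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:examples} contains the bipartite examples, a discussion of sharpness and an open question.

\section{Preliminaries}\label{sec:prelims}

Graphs are simple and have no isolated vertices. When an edge bijection between $G$ and $H$ is given, we use it to identify both edge sets with a single set $E$. Products, quotients and powers of vectors in $\CC^E$ are taken coordinatewise, and $\ip{x}{y}=\sum_e x_ey_e$. For subspaces $X,Y\subseteq\CC^E$ we write $XY$ for the span of all products $xy$ with $x\in X$, $y\in Y$. A property holds for \emph{general} points if it holds on a nonempty Zariski open set. The words ``open'' and ``near'' otherwise refer to the Euclidean topology.

\subsection{Measurement varieties}

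The squared length of an edge $uv$ in a complex framework is $\sum_i(p_i(u)-p_i(v))^2$. These numbers form the vector $m_G(p)\in\CC^E$. Two configurations are \emph{congruent} if they give the same squared distances for all vertex pairs.

Orient the edges of $G$ arbitrarily. The \emph{cut space} $D_G\subseteq \CC^E$ consists of the vectors $(\mu_u-\mu_v)_{uv\in E}$ with $\mu\in\CC^{V(G)}$. The coordinate functions of $p$ give a tuple $a=(a_1,\dots,a_d)\in D_G^d$, and $m_G(p)=\sum a_i^2$. We pass freely between $p$ and $a$. More generally, for any subspace $D\subseteq\CC^E$ and $a\in D^d$, put
\[
m(a)=a_1^2+\dots+a_d^2,\qquad M_d(D)=\overline{m(D^d)},
\]
where the bar denotes Zariski closure. This is an irreducible cone, and $M_{d,G}=M_d(D_G)$. Note that $D_GD_G=\CC^E$, since the cut vectors of the two ends of an edge multiply to a nonzero vector supported on that edge.

For $C\subseteq E$, the variety $M_{d,G[C]}$ is the closure of the projection of $M_{d,G}$ to $\CC^C$. Its dimension is the rank of $C$ in the \emph{rigidity matroid} $\Rd(G)$, whose total rank we denote by $r_d(G)$. The graph is an \emph{$\Rd$-circuit} if $E$ is a circuit of this matroid; then $M_{d,G}$ is a hypersurface and $|E|\geq3$. An \emph{$\Rd$-bridge} is an edge that lies in no circuit. Each bridge splits off a factor $\CC$ from $M_{d,G}$. For generic $p$, the point $m_G(p)$ is smooth on $M_{d,G}$, and its coordinates have transcendence degree $r_d(G)$. See \cite[Sections 2 and 3.1]{GGJ} for these facts.

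\subsection{Stresses and the second fundamental form}

Let $M=M_d(D)$ and $a\in D^d$, and let $P$ be the span of the $a_i$. The differential of $m$ at $a$ has image $PD$. We call $a$ \emph{regular} if $x=m(a)$ is a smooth point of $M$ and $T_xM=PD$. General tuples are regular, and $m$ maps a neighbourhood of a regular tuple onto a neighbourhood in $M$. A general point of $M$ is the image of a general tuple.

The space $PP$ consists of the vectors $\sum S_{ij}a_ia_j$ with $S$ symmetric. Writing $S=B^TB$ shows that $PP\subseteq M$. It also shows that each point of $PP$ near $x$ is the image of a tuple near $a$ that spans $P$.

A \emph{stress} of $a$ is a vector $\omega\in(PD)^\perp$. For $D=D_G$ this is the usual equilibrium condition $\sum_{u}\omega_{uv}(p(u)-p(v))=0$ at every vertex $v$. Any $\omega\in\CC^E$ defines a symmetric bilinear form on $D$,
\[
\Omega(\xi,\eta)=\ip{\omega}{\xi\eta},
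\]
whose radical we denote by $K(\omega)$. Thus $\omega$ is a stress of $a$ if and only if $P\subseteq K(\omega)$.

If $x$ is a smooth point and $\omega\perp T_xM$, the \emph{second fundamental form} $\II_{x,\omega}$ is the quadratic form on $T_xM$ given by $\II_{x,\omega}(\dot x(0))=\ip{\omega}{\ddot x(0)}$, for holomorphic curves $x(t)$ in $M$ with $x(0)=x$. It depends only on $M$, $x$ and $\omega$.

\begin{lemma}\label{lem:II}
Let $a$ be regular, $x=m(a)$, let $\omega$ be a stress of $a$, and put $K=K(\omega)$. Then
\[
2\,\II_{x,\omega}\Big(\sum_i a_i\xi_i\Big)=\sum_i\Omega(\xi_i,\xi_i)\qquad\text{for all }\xi\in D^d.
\]
Consequently $\II_{x,\omega}$ has radical $PK$ and rank $d\cdot\rk\Omega$, and $\xi\mapsto\sum a_i\xi_i$ induces an isomorphism $(D/K)^d\to T_xM/PK$.
\end{lemma}
\begin{proof}
For the formula, use the curve $m(a+t\xi/2)$. The rest follows because $\xi\mapsto\sum a_i\xi_i$ maps $D^d$ onto $T_xM$ and the right-hand side has radical $K^d$.
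\end{proof}

If $G$ is an $\Rd$-circuit, then a general configuration has a nonzero stress that is unique up to scale and has no zero coordinate. The rank of its form $\Omega$ is the same for all general configurations. We denote it by $w_d(G)$. It is positive, since $D_GD_G=\CC^E$.

For $e\in E$ let $u_e\in P^*$ be the $e$-th coordinate function. It records the direction of the edge $e$. Hence for $D=D_G$ we have:
\begin{equation}\label{eq:directions}
\text{if $d\geq2$ and $a$ is general, then the $u_e$ are nonzero and pairwise non-proportional.}
\end{equation}

We also need the classical projective invariance of stresses \cite{CW}.

\begin{lemma}\label{lem:proj}
Let $\omega$ be a stress of $(G,p)$, let $\mu$ be a linear function on $\CC^d$, and suppose that the numbers $\lambda_v=1-\mu(p(v))$ are nonzero. Then $(\lambda_u\lambda_v\omega_{uv})_{uv\in E}$ is a stress of the configuration $v\mapsto p(v)/\lambda_v$.
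\end{lemma}
\begin{proof}
The new equilibrium sum at $v$ is
\[
\sum_u\omega_{uv}\big(\lambda_vp(u)-\lambda_up(v)\big)=\lambda_v\sum_u\omega_{uv}\big(p(u)-p(v)\big)-p(v)\sum_u\omega_{uv}(\lambda_u-\lambda_v),
\]
and both sums on the right vanish.
\end{proof}

\subsection{Global rigidity and Whitney's theorems}

\begin{theorem}\label{thm:known}
Let $G$ be globally rigid in $\RR^d$ on $n\geq d+2$ vertices.
\begin{enumerate}
\item[(a)] \cite{hend} $G$ is $(d+1)$-connected and has no $\Rd$-bridges.
\item[(b)] \cite{GHT} A general $a\in D_G^d$ has a stress $\omega$ with $K(\omega)=P$. That is, it has a stress matrix of rank $n-d-1$.
\item[(c)] \cite[Proposition 4.3]{connelly} For general $a$, no nonzero quadratic form on $P^*$ vanishes at all the $u_e$. That is, the multiplication map $\Sym^2P\to PP$ is an isomorphism.
\item[(d)] \cite{GT} If $p$ is generic in $\CC^d$, then every $q$ in $\CC^d$ with $m_G(q)=m_G(p)$ is congruent to $p$.
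\end{enumerate}
\end{theorem}

Parts (b) and (c) were originally stated for generic real configurations. They are Zariski open conditions on regular tuples, so they hold as stated.

\begin{theorem}\label{thm:whitney}
An edge bijection between $G$ and $H$ is induced by a graph isomorphism in each of the following cases.
\begin{enumerate}
\item[(a)] \cite{W2} $G$ is $3$-connected and the bijection is an isomorphism of cycle matroids.
\item[(b)] \cite{W1} Both graphs are connected and have more than four vertices, and two edges meet in $G$ if and only if they meet in $H$.
\end{enumerate}
\end{theorem}

\section{Calibrations}\label{sec:cal}

Throughout this section $G$ and $H$ are arbitrary graphs with edge set $E$, and $d,d'\geq1$.

\begin{definition}
Suppose that $r_{d'}(H)\leq r_d(G)$. A \emph{calibration} from $M_{d,G}$ to $M_{d',H}$ is a family of nonconstant holomorphic functions $f_e$, defined on open discs $U_e$, such that the map $f(x)=(f_e(x_e))_{e\in E}$ sends some nonempty open subset $O$ of $M_{d,G}\cap\prod_eU_e$ into $M_{d',H}$.
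\end{definition}

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
After shrinking $O$ and the discs, a calibration $f$ maps $O$ biholomorphically onto an open subset $O'$ of $M_{d',H}$, both sets consist of smooth points, and $f^{-1}$ is a calibration. Moreover $\Rd(G)=\mathcal R_{d'}(H)$, and $f$ restricts to a calibration from $M_{d,G[C]}$ to $M_{d',H[C]}$ for each nonempty $C\subseteq E$.
\end{lemma}
\begin{proof}
No coordinate is constant on $O$, so we may shrink until $O$ is smooth and each $f_e$ is injective. Then $f(O)$ is a manifold of dimension $r_d(G)$ inside $M_{d',H}$. Hence the two varieties have the same dimension, and we may also avoid the singular locus of $M_{d',H}$. The projection of $O$ to $\CC^C$ contains an open subset of $M_{d,G[C]}$, which $f$ maps injectively into $M_{d',H[C]}$. Thus $r_d(G[C])\leq r_{d'}(H[C])$, and $f^{-1}$ gives the reverse inequality.
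\end{proof}

The next two lemmas describe two sources of calibrations.

\begin{lemma}\label{lem:alg}
Let $(G,p)$ be generic in $\CC^d$ and let $(H,q)$ be a framework in $\CC^{d'}$. Put $x=m_G(p)$ and $x'=m_H(q)$, and suppose that $x_e$ and $x'_e$ are interalgebraic for every $e$. If $q$ is generic, or if $r_{d'}(H)\leq r_d(G)$, then there is a calibration $f$ from $M_{d,G}$ to $M_{d',H}$ with $f(x)=x'$.
\end{lemma}
\begin{proof}
The tuples $x$, $x'$ and $(x,x')$ all have transcendence degree $r=r_d(G)$. In particular, if $q$ is generic then $r_{d'}(H)=r$. Choose an irreducible $F_e\in\QQ[s,t]$ vanishing at $(x_e,x'_e)$. Both numbers are transcendental, so neither partial derivative of $F_e$ vanishes there. Near this point the curve $F_e=0$ is therefore the graph of a nonconstant holomorphic function $f_e$.

Let $Z$ be the smallest variety defined over $\QQ$ that contains $(x,x')$. It has pure dimension $r$, lies in $M_{d,G}\times M_{d',H}$, and near $(x,x')$ lies in the graph of $f$. So locally $Z$ is the graph of $f$ over an $r$-dimensional analytic subset of $M_{d,G}$ through $x$. Since $x$ is a smooth point, this subset is a neighbourhood of $x$.
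\end{proof}

\begin{lemma}\label{lem:monotone}
Suppose that $G$ has no $\Rd$-bridges and $r_{d'}(H)\leq r_d(G)$. Let $U$ be a nonempty open set of configurations of $G$ in $\RR^d$. Let the $f_e$ be continuous, strictly monotone real functions on open intervals, such that $f(m_G(p))$ is defined and lies in $M_{d',H}$ for all $p\in U$. Then, after shrinking $U$, the map $f$ agrees on $m_G(U)$ with a calibration.
\end{lemma}
\begin{proof}
We shrink $U$ freely. We may assume that its members are general and that $X=m_G(U)$ is a real manifold of dimension $r=r_d(G)$. If $B$ is independent in $\Rd(G)$, then the projection of $X$ to $\RR^B$ has an interior point. So does the projection of $f(X)$, and hence $B$ is independent in $\mathcal R_{d'}(H)$. Taking $B$ to be a basis shows that $r_{d'}(H)=r$ and that $f(X)$ is Zariski dense in $M_{d',H}$. We may thus assume that $f(X)$ consists of general points. By invariance of domain, it is open in the manifold of real smooth points of $M_{d',H}$. The same argument now applies in reverse, so the two matroids are equal.

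Fix an edge $e$, a circuit $C$ containing it, and two further edges $e',e''\in C$. Locally, on each of the hypersurfaces $M_{d,G[C]}$ and $M_{d',H[C]}$, the coordinate $e'$ is a real analytic function of the others, with nonzero partial derivatives. Fixing all coordinates except $e,e',e''$, we get an identity
\[
f_{e'}(g(s,u))=\tilde g\big(f_e(s),f_{e''}(u)\big)
\]
on a rectangle, where $g$ and $\tilde g$ are analytic with nonzero partial derivatives. Being monotone, $f_{e'}$ is differentiable at some value $t_0$ taken by $g$. Let $u(s)$ be a local solution of $g(s,u)=t_0$. Solving the identity for $f_e$, with $u$ held fixed, shows that $f_e$ is differentiable wherever $u(s)$ is defined, and
\[
f_e'(s)=f_{e'}'(t_0)\,\frac{\partial_1g(s,u(s))}{\partial_1\tilde g(f_e(s),v)},\qquad v=f_{e''}(u(s)).
\]
As $\tilde g(f_e(s),v)=f_{e'}(t_0)$, the number $v$ is an analytic function of $f_e(s)$. Hence $f_e$ solves an analytic differential equation, and so is analytic on an interval. Shrink $U$ so that the coordinate $e$ stays in this interval.

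After doing this for every edge, extend the $f_e$ holomorphically to small discs. By the identity theorem, $f(m_G(p))\in M_{d',H}$ also for nearby complex $p$.
\end{proof}

\subsection{Calibrations are affine}

Every measurement variety is a cone, so the vector field $x\mapsto x$ is tangent to it. Pulling this field back by a calibration gives a tangent field whose $e$-th component depends only on $x_e$. We first classify such fields.

\begin{lemma}\label{lem:fields}
Let $d\geq2$, let $G$ be an $\Rd$-circuit, and put $M=M_{d,G}$. Let the $g_e$ be holomorphic functions on discs, and suppose that $(g_e(x_e))_{e\in E}\in T_xM$ for all $x$ in a nonempty open set $O$ of smooth points. Then there are $\kappa\in\CC$ and $h\in\CC^E$ such that $g_e(t)=\kappa t+h_e$ for all $e$, and $M+\CC h=M$.
\end{lemma}
\begin{proof}
Take a general $p$ with $m_G(p)\in O$, with stress $\omega$ and space $P$ as above. Each $y\in PP$ near $m_G(p)$ has tangent space $PD_G$, so
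\begin{equation}\label{eq:abel}
\sum_e\omega_eg_e(y_e)=0.
\end{equation}
Fix $e$. By \eqref{eq:directions}, for each $e'\neq e$ there is a vector $a\in P$ with $a_{e'}=0\neq a_e$. Differentiate \eqref{eq:abel} successively in the corresponding $|E|-1$ directions $a^2$. Only the term of $e$ survives, and we find that $g_e^{(|E|-1)}=0$. Thus the $g_e$ are polynomials, and \eqref{eq:abel} holds on all of $PP$, separately in each degree.

Fix $k\geq1$, and let $c_e$ be the coefficient of $t^k$ in $g_e$. We have shown that $\ip{\omega}{c\,a^{2k}}=0$ for all $a\in P$. The same holds for every configuration near $p$, with its own stress and its own space $P$. Let $\mu$ be a linear function on $\CC^d$ for which the values $\mu_v=\mu(p(v))$ are distinct. Apply Lemma \ref{lem:proj} with $\lambda_v=1-\mu_v/\tau$ for large $\tau$. On the new configuration, $\mu$ gives the vector $a_{uv}=(\mu_u-\mu_v)/(\lambda_u\lambda_v)$. It follows that
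\[
\sum_{uv\in E}\frac{c_{uv}\,\omega_{uv}\,(\mu_u-\mu_v)^{2k}}{\big((\tau-\mu_u)(\tau-\mu_v)\big)^{2k-1}}=0
\]
for large $\tau$, and hence identically in $\tau$.

Fix a vertex $v$, and write $s=\tau-\mu_v$ and $\nu_u=\mu_v-\mu_u$. The terms that have a pole at $s=0$ add up to
\[
s^{-(2k-1)}\sum_{u:\,uv\in E}c_{uv}\,\omega_{uv}\,\nu_u\,(1+s/\nu_u)^{-(2k-1)}.
\]
The principal part must vanish, so
\[
\sum_{u:\,uv\in E}c_{uv}\,\omega_{uv}\,\nu_u^{1-j}=0\qquad(0\leq j\leq2k-2).
\]
For $k=1$, the equation with $j=0$, taken for all $v$ and $\mu$, says that $c\,\omega$ is a stress of $p$. The stress is unique up to scale and nowhere zero, so $c$ is a constant vector. For $k\geq2$ we use $j=2$. The $\nu_u$ are pairwise non-proportional linear functions of $\mu$, so their reciprocals are linearly independent. Hence $c=0$.

Thus $g_e(t)=\kappa t+h_e$, and the constant vector $h$ is tangent to $M$ on $O$. The irreducible equation $F$ of $M$ then divides its derivative $\partial_hF$. So $\partial_hF=0$, that is, $M+\CC h=M$.
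\end{proof}

This lemma will reduce calibrations to power maps, which we treat next.

\begin{lemma}\label{lem:power}
Let $d,d'\geq2$ and let $G$ be an $\Rd$-circuit. If $f_e(t)=c_et^\alpha$ is a calibration from $M_{d,G}$ to $M_{d',H}$, for some $\alpha\in\CC$ and some branches of the power, then $\alpha=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, $H$ is an $\mathcal R_{d'}$-circuit, and the situation is symmetric in $G$ and $H$. Let $F$ be the equation of $M_{d',H}$.

We first show that $\alpha$ is an integer. Take a general $a$ with $x=m(a)\in O$. By \eqref{eq:directions} we can choose $z\in PP$ so that the coordinates of $x+tz$ vanish at distinct nonzero values of $t$. For small $t$ we have $F(c(x+tz)^\alpha)=0$. Continue this identity along a loop that winds once around the zero of the coordinate $e$, and around no other. We obtain $F(\sigma f(x))=0$, where $\sigma$ multiplies the coordinate $e$ by $\zeta=\exp(2\pi i\alpha)$ and fixes the others. This holds for a dense set of $x\in O$, so $\sigma M_{d',H}=M_{d',H}$.

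Let $x'\in M_{d',H}$ be general, with normal vector $\omega'$. Then $\sigma x'$ is also general, with normal vector $\sigma^{-1}\omega'$. The corresponding quadratic forms on $D_H$ both have rank $w_{d'}(H)$, and they differ by $\xi\mapsto(\zeta^{-1}-1)\omega'_e\xi_e^2$. The functional $\xi\mapsto\xi_e$ does not vanish on the radical of the first form, because this radical contains the coordinate vectors of a general configuration. Adding a nonzero multiple of its square would therefore raise the rank by one. Hence $\zeta=1$, and $\alpha$ is an integer. By symmetry so is $1/\alpha$, and thus $\alpha=\pm1$.

Suppose that $\alpha=-1$. Then $x\mapsto c/x$ is a birational map between the two varieties. If $\omega$ is normal at a general $x\in M_{d,G}$, then $\omega x^2/c$ is normal at $c/x$. Differentiating $c/x(t)$ twice shows that the second fundamental form at $c/x$ pulls back to $-B_x$, where
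\[
B_x(z)=\II_{x,\omega}(z)-2\ip{\omega}{z^2/x}.
\]
By Lemma \ref{lem:II}, $\rk B_x=d'w_{d'}(H)$ for general $x$.

Fix a general $a$, with stress $\omega$. After changing the basis of $P$ we may assume that $a_1$ has no zero coordinate and that $\ip{\omega}{a_2^3/a_1}\neq0$. Indeed, by \eqref{eq:directions}, for general $a_2$ this function of $a_1\in P$ has poles. For small $\varepsilon\neq0$, the tuple $(a_1,\varepsilon a_2,\dots,\varepsilon a_d)$ is still general and has the same stress. Let $x_\varepsilon$ be its image, and pull $B_{x_\varepsilon}$ back to $D_G^d\times\CC$ by
\[
(\xi,s)\longmapsto a_1\xi_1+\varepsilon\sum_{i\geq2}a_i\xi_i+s\,a_2^2.
\]
The vector $a_2^2$ lies in the radical of $\II_{x_\varepsilon,\omega}$. So, by Lemma \ref{lem:II}, as $\varepsilon\to0$ the pulled back forms converge to
\[
-\frac32\,\Omega(\xi_1,\xi_1)+\frac12\sum_{i\geq2}\Omega(\xi_i,\xi_i)-4s\ip{\omega}{\xi_1a_2^2/a_1}-2s^2\ip{\omega}{a_2^4/a_1^2}.
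\]
On the hyperplane $s=0$ this form has rank $d\,w_d(G)$, and $\xi=(a_2,0,\dots,0)$ lies in its radical. By the choice of $a_1$ and $a_2$, this vector is not in the radical of the whole form. Hence the whole form has larger rank, and so does $B_{x_\varepsilon}$ for small $\varepsilon$. Thus $d'w_{d'}(H)>d\,w_d(G)$. By symmetry the opposite inequality also holds, a contradiction.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $d\geq2$ and $d'\geq1$, and let $f$ be a calibration from $M_{d,G}$ to $M_{d',H}$. Then there are $c\in(\CC\setminus\{0\})^E$ and $h\in\CC^E$ such that
\[
M_{d',H}=c\,M_{d,G},\qquad M_{d,G}+\CC h=M_{d,G},
\]
and $f_e(t)=c_e(t+h_e)$ for every edge $e$ that is not an $\Rd$-bridge. If there is such an edge, then $d'\geq2$.
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:basic} throughout. Put $M=M_{d,G}$, and suppose first that $G$ is an $\Rd$-circuit.

Assume that $d'=1$. Then $H$ is a cycle, and near a general point of $O'$ its measurement variety is given by $\sum_e\sqrt{x'_e}=0$, for suitable branches. Its tangent spaces are spanned by the vector fields $(\xi_e\sqrt{x'_e})_{e\in E}$, where $\xi$ has two nonzero entries and their sum is zero. The pullbacks of these fields satisfy the hypothesis of Lemma \ref{lem:fields}, and each has a zero component. So they are constant vectors along which $M$ is invariant. They span the tangent space, and hence $M$ is a hyperplane. This is impossible, since its second fundamental form has rank $d\,w_d(G)>0$. Thus $d'\geq2$.

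Now transport the field $x\mapsto x$ in both directions. Lemma \ref{lem:fields} gives
\[
f_e(t)/f_e'(t)=\kappa t+k_e,\qquad t\,f_e'(t)=\kappa'f_e(t)+k'_e,
\]
for some constants, with $M+\CC k=M$. If $\kappa=0$, the first equation makes $f_e$ a multiple of $\exp(t/k_e)$, which contradicts the second. So $\kappa\neq0$, and locally $f_e(t)=c_e(t+k_e/\kappa)^{1/\kappa}$. As $M$ is invariant under translation by $k/\kappa$, the functions $c_et^{1/\kappa}$ also form a calibration. Lemma \ref{lem:power} shows that $\kappa=1$, so each $f_e$ is affine.

For an arbitrary graph, we apply this to every circuit. We get $f_e(t)=c_e(t+h_e)$, with $c_e\neq0$, for all edges that are not bridges. For bridges put $c_e=1$ and $h_e=0$. The bridges split off from both varieties, so $c(M+h)=M_{d',H}$ by irreducibility. In particular both $M$ and $M+h$ are cones. Hence $M+th=M+h$ for all $t\neq0$, which implies $M+\CC h=M$ and $M_{d',H}=cM$.
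\end{proof}

\section{Reconstructing globally rigid graphs}\label{sec:main}

\subsection{The measurement variety determines the cut space}

By Theorem \ref{thm:affine}, it remains to understand coordinate scalings. If $M_{d',H}=cM_{d,G}$ and $\gamma^2=c$, then $M_{d,G}=M_{d'}(\gamma^{-1}D_H)$. We shall therefore find all subspaces $D'$ with $M_{d'}(D')=M_{d,G}$. We begin with a lemma from linear algebra, in which $\CC^r$ carries the standard symmetric bilinear form.

\begin{lemma}\label{lem:linear}
Let $r\geq2$, and let $\mathcal N$ be a space of linear maps from $\CC^d$ to $\CC^r$ such that $N^TN\neq0$ for all nonzero $N\in\mathcal N$. Let $u_e\in\CC^d$, $e\in E$, be vectors on which no nonzero quadratic form vanishes identically. Suppose that for each $e$ the quadratic form $N\mapsto(Nu_e)^T(Nu_e)$ on $\mathcal N$ has rank at most one. Then $\dim\mathcal N<r(d+1)/2$.
\end{lemma}
\begin{proof}
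Let $X_e=\{Nu_e:N\in\mathcal N\}$. The standard form has rank at most one on $X_e$, and its radical there lies in $X_e^\perp$. Thus $\dim X_e-1\leq r-\dim X_e$, that is, $\dim X_e\leq(r+1)/2$. The $u_e$ span $\CC^d$. So if $r$ is even, then $\dim\mathcal N\leq dr/2$ and we are done.

Let $r=2s+1\geq3$, and suppose that $\dim\mathcal N\geq r(d+1)/2$. A general subspace $Z\subseteq\CC^r$ of dimension $s+1$ meets each $X_e$ in dimension at most one. The space $\mathcal N_Z=\{N\in\mathcal N:\im N\subseteq Z\}$ has dimension at least $\dim\mathcal N-sd\geq(d+r)/2$. For $N,N'\in\mathcal N_Z$, the quadratic map $u\mapsto Nu\wedge N'u$ vanishes at every $u_e$, and hence everywhere. If some $N\in\mathcal N_Z$ had rank at least two, this would make every $N'$ a multiple of $N$. But $\dim\mathcal N_Z\geq2$. So all nonzero members of $\mathcal N_Z$ have rank one, and they have the same image. Thus $\mathcal N_Z=z\otimes Y$, where $0\neq z\in Z$ and $Y$ is a space of linear functionals with $\dim Y>d/2$.

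Choose another general subspace $Z'$ that does not contain $z$, and write $\mathcal N_{Z'}=z'\otimes Y'$. There is a nonzero $y\in Y\cap Y'$, and the plane spanned by $z$ and $z'$ contains a nonzero isotropic vector $z''$. Then $N=z''\otimes y$ is a nonzero member of $\mathcal N$ with $N^TN=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cutspace}
Let $d\geq2$, let $G$ be globally rigid in $\RR^d$ on at least $d+2$ vertices, and put $M=M_{d,G}$.
\begin{enumerate}
\item[(a)] If $M+\CC h=M$, then $h=0$.
\item[(b)] If $M=M_{d'}(D')$ for a subspace $D'\subseteq\CC^E$ and some $d'\geq2$, then $d'=d$ and $D'=\varepsilon D_G$ for some $\varepsilon\in\{\pm1\}^E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $D=D_G$. Take a general $a^0\in D^d$, with span $P$ and image $x$. By Theorem \ref{thm:known}(b) it has a stress $\omega$ with $K(\omega)=P$. Put
\[
T=PD,\qquad L=PP,\qquad W=D/P\neq0.
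\]
The form $\Omega$ is nondegenerate on $W$; let $\Omega^{-1}\in W\otimes W$ be its inverse. Lemma \ref{lem:II} identifies $T/L$ with $P\otimes W$, the class of $a\xi$ corresponding to $a\otimes[\xi]$. By Theorem \ref{thm:known}(c), multiplication has an inverse $A:L\to\Sym^2P$. We regard $A(y)$ as a symmetric form on $P^*$, or as a map $P^*\to P$. Thus $y_e=A(y)(u_e,u_e)$.

Suppose that $y\in M$ is near $x$ and $\omega\perp T_yM$. Then $y=m(a)$ for a regular $a$ near $a^0$. Since $\omega$ is a stress of $a$, the $a_i$ form a basis of $K(\omega)=P$. Hence $y\in L$, $T_yM=T$ and $A(y)=\sum a_i\otimes a_i$. By Lemma \ref{lem:II}, $\II_{y,\omega}$ has radical $L$, and on $T/L$ we have
\begin{equation}\label{eq:inverse}
(2\,\II_{y,\omega})^{-1}=A(y)\otimes\Omega^{-1}.
\end{equation}

\smallskip
(a) Translation by $th$ preserves tangent spaces and second fundamental forms. For small $t$, \eqref{eq:inverse} therefore gives $A(x+th)=A(x)$. So $h=0$.

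\smallskip
(b) We may assume that also $x=m(b^0)$ for a general $b^0\in(D')^{d'}$. Let $\Omega'$ be the form defined by $\omega$ on $D'$, let $K'$ be its radical, and put $W'=D'/K'$. Note that $b^0\in(K')^{d'}$.

If $b\in(K')^{d'}$ is near $b^0$, then $y=m(b)$ has tangent space $\sum_jb_jD'$, which is orthogonal to $\omega$. So the discussion above applies to $y$. Comparing with Lemma \ref{lem:II} for $D'$, we get
\begin{equation}\label{eq:span}
\sum_jb_jD'=T,\qquad\sum_jb_jK'=L.
\end{equation}
By linearity, $K'D'\subseteq T$ and $K'K'\subseteq L$. Hence multiplication by a vector $v\in K'$ induces a map $\beta_v:W'\to T/L=P\otimes W$, which depends linearly on $v$. For $b$ as above, Lemma \ref{lem:II} says that $(\beta_{b_1},\dots,\beta_{b_{d'}})$ is an isomorphism from $(W')^{d'}$ to $P\otimes W$, under which $2\,\II_{y,\omega}$ becomes the direct sum of $d'$ copies of $\Omega'$. So \eqref{eq:inverse} reads
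\[
A\Big(\sum_jb_j^2\Big)\otimes\Omega^{-1}=\sum_j\beta_{b_j}(\Omega')^{-1}\beta_{b_j}^T.
\]
This is a polynomial identity, so it holds on all of $(K')^{d'}$. In particular,
\begin{equation}\label{eq:key}
A(v^2)\otimes\Omega^{-1}=\beta_v(\Omega')^{-1}\beta_v^T\qquad\text{for all }v\in K'.
\end{equation}
For general $v$ the map $\beta_v$ is injective, so the right-hand side has image $\im\beta_v$. Thus $\im\beta_v=P_v\otimes W$, where $P_v=\im A(v^2)$. Writing $r=\dim P_v$, we obtain
\[
\dim W'=r\dim W,\qquad d=rd'.
\]
Since $d'\geq2$, we also have $P_v\cap P_{v'}=0$ for general pairs $v,v'$.

We claim that $r=1$. The first step is to factor $A(v^2)$ linearly. For $\eta\in W^*$ and $\xi\in W'$, define $\sigma_{\eta,\xi}:K'\to P$ by $\sigma_{\eta,\xi}(v)=(\mathrm{id}\otimes\eta)(\beta_v\xi)$. Let $S$ be the span of these linear maps, and let $\pi_v:S\to P$ be evaluation at $v$. For general $v$ the image of $\pi_v$ is $P_v$, so every $\pi_v$ has rank at most $r$. Fix a general $v$ and let $\sigma\in\ker\pi_v$. As $\pi_v+t\pi_{v'}$ has rank at most $r=\rk\pi_v$ for all $t$, we must have $\pi_{v'}(\sigma)\in\im\pi_v$. For general $v'$ this gives $\sigma(v')\in P_v\cap P_{v'}=0$. So $\sigma=0$, and therefore $\dim S=r$.

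Choose $\eta$ with $\Omega^{-1}(\eta,\eta)=1$, and define $\iota:W'\to S$ by $\iota(\xi)=\sigma_{\eta,\xi}$. Applying $\eta$ to both $W$-factors in \eqref{eq:key} gives $A(v^2)=\pi_v\,Q\,\pi_v^T$, where $Q=\iota(\Omega')^{-1}\iota^T$ does not depend on $v$. The symmetric tensor $Q$ has rank $r$, so it is the identity matrix in a suitable basis of $S$. Thus
\[
A(v^2)=N_v^TN_v,
\]
where $N_v=\pi_v^T:P^*\to\CC^r$ is linear in $v$. In particular $(N_vu_e)^T(N_vu_e)=v_e^2$, and $N_v^TN_v=0$ only if $v=0$. If $r\geq2$, then Lemma \ref{lem:linear} and Theorem \ref{thm:known}(c) give $\dim K'<r(d+1)/2$. On the other hand, \eqref{eq:span} gives
\[
d'\dim K'\geq\dim L=d(d+1)/2=d'r(d+1)/2.
\]
This contradiction proves the claim.

Hence $d'=d$, and $A((b_1^0)^2)$ has rank at most one. So $(b^0_1)^2$ is the square of a vector in $P$, and $b_1^0\in\varepsilon D$ for some sign vector $\varepsilon$. Since $b^0$ was an arbitrary general tuple and there are finitely many sign vectors, $D'\subseteq\varepsilon D$ for a single $\varepsilon$. Finally, the $b^0_j$ are linearly independent vectors of $K'$, as the maps $\beta_{b^0_j}$ have independent nonzero images. Thus
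\[
\dim D'=\dim W'+\dim K'\geq\dim W+d=\dim D,
\]
and $D'=\varepsilon D$.
\end{proof}

\subsection{The main theorem}

We first give the version for measurement varieties.

\begin{theorem}\label{thm:variety}
Let $d\geq2$ and $d'\geq1$, and let $G$ be globally rigid in $\RR^d$ on at least $d+2$ vertices. Suppose that under some edge bijection $\psi$ there is a calibration $f$ from $M_{d,G}$ to $M_{d',H}$. Then $d'=d$, $\psi$ is induced by a graph isomorphism, and there is a number $c_0\neq0$ with $f_e(t)=c_0t$ for all $e$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:known}(a), $G$ has no $\Rd$-bridges. So Theorem \ref{thm:affine} gives $d'\geq2$, $f(x)=c(x+h)$ and $M_{d',H}=cM_{d,G}$, and Theorem \ref{thm:cutspace}(a) gives $h=0$. Choose $\gamma$ with $\gamma^2=c$ and apply Theorem \ref{thm:cutspace}(b) to $D'=\gamma^{-1}D_H$. We obtain $d'=d$ and, after changing signs in $\gamma$, $D_H=\gamma D_G$.

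The vectors of the two cut spaces thus have the same supports, so $G$ and $H$ have the same cycle matroid. Since $G$ is $3$-connected, $\psi$ is induced by an isomorphism by Theorem \ref{thm:whitney}(a). Identify $H$ with $G$, and change signs in $\gamma$ again so that the orientations agree. Then multiplication by $\gamma$ preserves $D_G$, and hence also the cycle space $D_G^\perp$. Each cycle supports only one line of $D_G^\perp$, so $\gamma$ is constant on it. Any two edges of $G$ lie on a common cycle, so $\gamma$ and $c$ are constant vectors.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $d'\geq1$. Let $G$ be globally rigid in $\RR^d$ on $n\geq d+2$ vertices, and let $(G,p)$ be a generic framework in $\CC^d$. Let $(H,q)$ be a framework in $\CC^{d'}$ without isolated vertices, and suppose that either $q$ is generic or $r_{d'}(H)\leq r_d(G)$. Let $\psi:E(G)\to E(H)$ be a bijection such that the squared lengths of $e$ and $\psi(e)$ are interalgebraic for every edge $e$.

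Then $d'=d$, $\psi$ is induced by a graph isomorphism $\varphi$, and $q\circ\varphi$ is congruent to $\gamma p$ for some nonzero algebraic number $\gamma$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:alg} and Theorem \ref{thm:variety}, we have $d'=d$, the bijection $\psi$ is induced by an isomorphism $\varphi$, and $m_G(q\circ\varphi)=\gamma^2m_G(p)$ for some number $\gamma\neq0$. Theorem \ref{thm:known}(d) shows that $\gamma^{-1}(q\circ\varphi)$ is congruent to $p$. Finally, $\gamma$ is algebraic over the field generated by any one squared length of $(G,p)$. Two such lengths are algebraically independent, so $\gamma$ is algebraic over $\QQ$.
\end{proof}

The inequality $r_{d'}(H)\leq r_d(G)$ holds whenever $d'\leq d$ and $H$ has at most $n$ vertices, because $r_d(G)=r_d(K_n)$. Taking $d'=d$ and equal lengths, the two alternatives in Theorem \ref{thm:main} give the theorems of \cite{GGJ} and \cite{GTT}, respectively.

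Combining Theorem \ref{thm:variety} with Lemma \ref{lem:monotone} gives a statement with no analyticity assumption.

\begin{corollary}\label{cor:monotone}
Let $G$ be as in Theorem \ref{thm:main}, let $r_{d'}(H)\leq r_d(G)$, and let $\psi:E(G)\to E(H)$ be a bijection. Suppose that there are continuous, strictly monotone real functions $f_e$ on open intervals with the following property: for every $p$ in a nonempty open set of configurations in $\RR^d$, the vector $f(m_G(p))$ is, under $\psi$, the squared edge length vector of a realization of $H$ in $\RR^{d'}$. Then $d'=d$ and $\psi$ is induced by a graph isomorphism.
\end{corollary}

\section{Examples and open questions}\label{sec:examples}

\subsection{Complete bipartite graphs}

Let $d\geq3$. By a theorem of Bolker and Roth \cite{BR}, $K_{d+2,d+2}$ is an $\Rd$-circuit. The stress of a general realization is $\omega_{uv}=\alpha_u\beta_v$, where $\alpha$ and $\beta$ are the affine dependencies of the two colour classes. Its stress matrix has rank two, so this graph is not globally rigid in $\RR^d$. For $d\geq4$ it is not even rigid.

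\begin{theorem}\label{thm:bipartite}
Let $d\geq3$ and $G=K_{m,n}$ with $m,n\geq d+2$. If there is a calibration from $M_{d,G}$ to $M_{d',H}$ under an edge bijection $\psi$, then $d'=d$ and $\psi$ is induced by a graph isomorphism. In particular, $G$ is fully reconstructible in $\CC^d$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:affine}, $M_{d',H}=cM_{d,G}$. Let $e_1,e_2,e_3,e_4$ be the consecutive edges of a $4$-cycle of $G$, and let $C$ be the edge set of a copy of $K_{d+2,d+2}$ containing them. If $\omega'$ is the stress of a general realization $(H[C],q)$, then $c\,\omega'$ is the stress of a general realization of $G[C]$. Hence
\[
(c\omega')_{e_1}(c\omega')_{e_3}=(c\omega')_{e_2}(c\omega')_{e_4}\neq0.
\]
The same holds for the nearby realizations given by Lemma \ref{lem:proj}. Put $\lambda_v=1-\mu(q(v))$, and $\ell_e=\lambda_u\lambda_v$ if $e$ has ends $u,v$ in $H$. Dividing the two identities gives $\ell_{e_1}\ell_{e_3}=\ell_{e_2}\ell_{e_4}$ for all small $\mu$.

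The $\lambda_v$ are pairwise non-proportional polynomials of degree one in $\mu$. By unique factorization, the ends of $e_1,e_3$ in $H$ form the same multiset as the ends of $e_2,e_4$. If $e_1$ and $e_3$ met in $H$, there would be only one way to split this multiset into two edges. So they are disjoint, and $e_1,e_2,e_3,e_4$ are the consecutive edges of a $4$-cycle of $H$. Any two edges of $G$ lie on a $4$-cycle, so $\psi$ preserves both adjacency and non-adjacency of edges. In particular $H$ is connected, and Theorem \ref{thm:whitney}(b) applies.

Now $M_{d,G[C]}$ and $M_{d',G[C]}$ are irreducible hypersurfaces, one containing the other, so they are equal. If $d\neq d'$, this hypersurface would be closed under adding the square of any cut vector. That is impossible, since these squares span $\CC^C$. The last assertion follows from Lemma \ref{lem:alg}.
\end{proof}

The stresses of $K_{d+2,d+2}$ sum to zero at every vertex. Its measurement variety is therefore invariant under adding a constant to the squared lengths of the edges at one vertex. So the translation $h$ in Theorem \ref{thm:affine} cannot be omitted.

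\subsection{Sharpness}\label{sec:sharp}

Among connected graphs on at least three vertices, Theorem \ref{thm:main} holds exactly for the graphs in its statement. If $G$ is not globally rigid in $\RR^d$, then a generic framework in $\CC^d$ has a non-congruent realization with the same lengths \cite{GT}, and this is a counterexample with $H=G$. If $G$ is globally rigid on at most $d+1$ vertices, then it is complete, and we may double one squared length while keeping the others.

Some condition on $(H,q)$ is needed, as a forest can realize any lengths. The assumption $d\geq2$ is needed as well. On the line, adding distinct rational numbers to the positions of the vertices gives a generic framework with interalgebraic lengths that is not similar to the original one.

\subsection{Arbitrary graphs}

For arbitrary graphs, Theorem \ref{thm:affine} leaves the scaling $c$ undetermined. By Theorem \ref{thm:variety} it is constant on every globally rigid subgraph with at least $d+2$ vertices. We have not been able to decide whether the same holds on every circuit.

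\begin{question}
Let $d\geq2$, let $G$ be an $\Rd$-circuit, and suppose that $M_{d',H}=cM_{d,G}$ for a vector $c$ without zero coordinates. Must $c$ be constant, and must $d'=d$?
\end{question}

A positive answer would show that every dependent graph that is fully reconstructible in $\CC^d$, $d\geq 2$, remains reconstructible when its lengths are known only up to algebraic dependence.

\end{document}
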